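\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Minimal log discrepancies of determinantal varieties\\via the Smith normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mallory's formulas for the minimal log discrepancies of the pairs $\bigl(D^k,\sum\alpha_iD^{k-i}\bigr)$, where $D^k$ is the variety of square matrices of rank at most $k$ and the $\alpha_i$ are arbitrary real numbers. The lower bounds come from differentiating the Smith normal form of the generic matrix over the local ring of a divisor, and each is attained by a single blow-up in an affine chart. We use neither jet schemes nor an explicit log resolution. We also obtain the exact criterion for log canonicity: the inequalities in the original statement are sufficient, but not necessary.
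\end{abstract}

\section{Introduction}

Consider a pair $(X,Y)$, where $X$ is a normal $\Q$-Gorenstein variety over an algebraically closed field $K$ of characteristic $0$ and $Y$ is a formal real combination of proper subvarieties. Taking the infimum of the log discrepancies of all divisors centered in a closed set $W\subset X$ gives the minimal log discrepancy $\mld(W;X,Y)$. Much of the interest in this number comes from Shokurov's reduction \cite{Shokurov} of termination of flips to two conjectures about it, the ascending chain condition and lower semicontinuity. The second was established early on for:
\begin{itemize}
\item threefolds and toric varieties \cite{Ambro};
\item smooth varieties and local complete intersections \cite{EMY,EM};
\item quotient singularities \cite{Nakamura}.
\end{itemize}
A recent preprint of Landi \cite{Landi} treats the general case.

Here we are concerned with exact values. Fix $1\le k\le m$, and write $D^k$ for the variety of $m\times m$ matrices of rank at most $k$. Mallory \cite{Mallory} determined its minimal log discrepancies by means of jet schemes, and our purpose is to obtain his results by linear algebra. The first is the following.

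\begin{thm}[Mallory]\label{plain}
At a matrix $x_q$ of rank $q\le k$ one has
\[
\mld(x_q;D^k)=q(m-k)+km,
\]
and along $D^{k-1}$ one has $\mld(D^{k-1};D^k)=m-k+1$.
\end{thm}

This is the case $Y=0$ of a theorem about pairs. Given $\alpha_1,\dots,\alpha_k\in\R$, of any signs, put
\[
Y=\sum_{i=1}^k\alpha_iD^{k-i},
\qquad
b_j=j(m-k+j)-\sum_{i=1}^j(j-i+1)\,\alpha_i\quad(0\le j\le k).
\]

\begin{thm}\label{main}
Let $x_q$ be a matrix of rank $q\le k$, and let $1\le j\le k$.
\begin{enumerate}
\item $(D^k,Y)$ is log canonical at $x_q$ if and only if $b_1,\dots,b_{k-q}\ge0$.
\item When this holds,
\[
\mld(x_q;D^k,Y)=q(m-k)+km-\sum_{i=1}^{k-q}(k-q-i+1)\,\alpha_i.
\]
\item $(D^k,Y)$ is log canonical along $D^{k-j}$ if and only if $b_1,\dots,b_k\ge0$.
\item When this holds,
\[
\mld(D^{k-j};D^k,Y)=\min(b_j,\dots,b_k).
\]
\end{enumerate}
\end{thm}

\begin{rem}\label{compare}
Theorem~\ref{main} corrects the statement of \cite[Theorem~1.3]{Mallory}. The criterion given there is
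\begin{equation}\label{old}
\alpha_1+\dots+\alpha_l\le m-k+2l-1,
\end{equation}
for $l\le k-q$ in part (1) and for $l\le k$ in part (3), and the value given in part (4) is $b_j$. Inequality \eqref{old} says exactly that $b_{l-1}\le b_l$. Since $b_0=0$, Theorem~\ref{main} shows that these inequalities do imply log canonicity and both of Mallory's formulas.

They are not necessary, however. For $m=k=2$ and $(\alpha_1,\alpha_2)=(0,4)$ the pair is $(\A^4,4\cdot\{0\})$. Blowing up the origin gives a log resolution whose exceptional divisor has log discrepancy $0$. So the pair is log canonical although \eqref{old} fails for $l=2$, and its minimal log discrepancy along $D^1$ is $b_2=0$, not $b_1=1$. The difference arises in the last step of \cite{Mallory}, where a linear function is minimized over partitions as if the parts could vary independently.
\end{rem}

The application to semicontinuity is unaffected.

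\begin{cor}[semicontinuity]\label{lsc}
When all $\alpha_i\ge0$, the number $\mld(x;D^k,Y)$ is a lower-semicontinuous function of the closed point $x\in D^k$.
\end{cor}

There are two established approaches to discrepancies of determinantal varieties. One blows up $D^0,D^1,\dots$ in turn to reach the complete collineations \cite{Vainsencher}. Johnson \cite{Johnson} and Starr \cite[Section~3]{Starr} use this for pairs whose ambient variety is the space of all matrices. To prove Theorem~\ref{main} this way, one must show that the tower is a simultaneous log resolution of the ideals of minors and follow the canonical divisor through it. The other approach, due to Docampo \cite{Docampo}, sorts arcs by their elementary divisors and computes the codimensions of the resulting orbits. Mallory follows this route. On the singular variety $D^k$ he also needs the arc-theoretic formula for minimal log discrepancies and the integral closure of the Nash ideal, which he finds using the straightening law.

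We instead work with one arbitrary divisor at a time. The proof has two ingredients:
\begin{itemize}
\item A lower bound for the log discrepancy of any divisor, obtained by applying the Leibniz rule to a Smith normal form over its local ring (Proposition~\ref{lower}).
\item Blow-ups of coordinate subspaces in an affine chart, which attain the bound (Proposition~\ref{sharp}).
\end{itemize}
Several ideas are borrowed. The use of elementary divisors comes from \cite{Docampo}, and the linear function in our bound is the orbit codimension of \cite[Theorem~C]{Docampo} for $k\times m$ matrices. The differentiation, which replaces the stabilizer computations of \cite{Docampo,Mallory}, imitates the classical calculation of the Jacobian of the singular value decomposition. The canonical form is that of \cite[Proposition~4.3]{Mallory}, for which we give a shorter proof. The chart belongs to the well-known small resolution of $D^k$ (see, e.g., \cite[Section~4]{Chou}). None of the results of these papers is assumed.

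Section~\ref{logforms} expresses log discrepancies through logarithmic forms. Section~\ref{detrings} fixes notation for determinantal rings and attaches a Smith normal form to each divisor. Section~\ref{canonical} gives a generator of the canonical sheaf, and Section~\ref{computing} proves the two bounds and the results above.

\section{Logarithmic forms and discrepancies}\label{logforms}

Everything in this section is standard. Let $X$ be a normal variety of dimension $d$ whose canonical sheaf $\omega_X$ is generated by a $d$-form $w$, and let $Y=\sum\alpha_iY_i$ be a real combination of proper closed subschemes.

\subsection{Discrepancies}

A \emph{divisor over $X$} is a prime divisor $E$ on a normal variety $X'$ with a birational morphism $X'\to X$, not necessarily proper. Its \emph{center} $c_X(E)$ is the closure of its image in $X$.

\begin{dfn}
Regarding $w$ as a rational form on $X'$, and writing $\ord_E(Y_i)$ for the order of the ideal of $Y_i$ along $E$, we set
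\[
a_E(X)=1+\ord_E(w),\qquad a_E(X,Y)=a_E(X)-\sum\alpha_i\ord_E(Y_i).
\]
For a proper closed subset $W\subset X$ we set
\[
\mld(W;X,Y)=\inf\{a_E(X,Y):c_X(E)\subset W\}.
\]
The pair is \emph{log canonical along $W$} if this is nonnegative. As usual, when $d=1$ a negative infimum is replaced by $-\infty$.
\end{dfn}

\begin{lem}[cf.\ {\cite[Corollary~2.31]{KM}}]\label{negative}
If $a_E(X,Y)<0$, then $\mld(x;X,Y)=-\infty$ for every closed point $x\in c_X(E)$.
\end{lem}

\begin{proof}
For $d=1$ this is the convention. For $d\ge2$, take a log resolution of $(X,Y)$ on which $E$ is a component of the simple normal crossing divisor. Blow up a point of $E$ over $x$ to get a divisor $G_0$. Inductively, let $G_{n+1}$ be obtained by blowing up the intersection of $G_n$ with the strict transform of $E$. Each $G_n$ has center $x$, and $a_{G_{n+1}}(X,Y)=a_{G_n}(X,Y)+a_E(X,Y)$. These numbers tend to $-\infty$.
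\end{proof}

\subsection{Logarithmic forms along a divisor}

Let $\OO=\OO_{X',E}$ be the discrete valuation ring of $E$, with uniformizer $t$. Both $X'$ and $E$ are smooth at the generic point of $E$, so $\Omega_{\OO/K}$ has a basis $dt,dy_2,\dots,dy_d$. The module of \emph{logarithmic forms} is
\[
L=\OO\,\frac{dt}{t}\oplus\OO\,dy_2\oplus\dots\oplus\OO\,dy_d\ \supset\ \Omega_{\OO/K}.
\]
We need two properties of it. First, for $f\in\OO$ and $n\ge0$,
\begin{equation}\label{dorder}
d(t^nf)=t^n\Bigl(nf\,\frac{dt}t+df\Bigr)\in t^nL.
\end{equation}
Second, if $w=g\,\frac{dt}{t}\wedge dy_2\wedge\dots\wedge dy_d$, then $a_E(X)=\ord_E(g)$. Hence for nonzero $f\in\OO$,
\begin{equation}\label{logorder}
fw\in t^n\textstyle\bigwedge^dL\quad\Longleftrightarrow\quad \ord_E(f)+a_E(X)\ge n.
\end{equation}

\section{Determinantal rings}\label{detrings}

Let $M=(x_{ij})$ be the $m\times m$ matrix of coordinate functions on $D^k$, and let $I_r\subset K[D^k]$ be the ideal of its $r\times r$ minors. We take for granted only the following classical facts \cite{HE,BV}:
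\begin{itemize}
\item $D^k$ is an irreducible normal variety of dimension $d:=k(2m-k)$.
\item For $1\le r\le k$, the ideal of the subvariety $D^{r-1}\subset D^k$ is $I_r$.
\end{itemize}
The group $\GL_m\times\GL_m$ acts on $D^k$, and its orbits are the loci of constant rank. In particular, $\mld(x;D^k,Y)$ depends only on the rank of $x$.

Let $E$ be a divisor over $D^k$, with valuation ring $\OO$ and uniformizer $t$. The matrix $M$ has entries in $\OO$ and has rank $k$ over the fraction field. Its Smith normal form is therefore
\begin{equation}\label{smith}
M=P\,\delta\,Q,\qquad P,Q\in\GL_m(\OO),\qquad \delta=\diag(t^{\lambda_1},\dots,t^{\lambda_k},0,\dots,0),
\end{equation}
with integers $0\le\lambda_1\le\dots\le\lambda_k$.

\begin{dfn}
We call $\lambda=(\lambda_1,\dots,\lambda_k)$ the \emph{type} of $E$. (The order of the entries is opposite to that in \cite{Docampo,Mallory}.)
\end{dfn}

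Multiplication by invertible matrices preserves ideals of minors, so the type is characterized by
\begin{equation}\label{minors}
\ord_E(I_r)=\lambda_1+\dots+\lambda_r\qquad(1\le r\le k).
\end{equation}
Reducing \eqref{smith} modulo $t$ shows that the number of zero entries of $\lambda$ is the rank of $M$ at the generic point of the center of $E$.

For $0\le j\le k$, let $e_j=(0,\dots,0,1,\dots,1)$ be the $k$-tuple ending in exactly $j$ ones. With $\lambda_0=0$, every type can be written as
\begin{equation}\label{cone}
\lambda=\sum_{j=1}^kn_je_j,\qquad n_j=\lambda_{k-j+1}-\lambda_{k-j}\in\mathbb Z_{\ge0}.
\end{equation}

\section{The canonical form of a determinantal ring}\label{canonical}

Let $\Delta$ be the upper left $k\times k$ minor of $M$, and let $\cS=\{(i,j):\min(i,j)\le k\}$ be the set of the $d$ positions in the first $k$ rows or columns. Fixing any order on $\cS$, put
\[
w=\frac1{\Delta^{m-k}}\bigwedge_{(i,j)\in\cS}dx_{ij}.
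\]
View $\A^d$ as the space of pairs $(A,B)$, where $A$ is a $k\times m$ matrix and $B$ is an $(m-k)\times k$ matrix, and define
\[
\phi\colon\A^d\to D^k,\qquad \phi(A,B)=\begin{pmatrix}A\\BA\end{pmatrix}.
\]
By Cramer's rule, $\phi$ maps the locus where $A$ has rank $k$ isomorphically onto the open set $V\subset D^k$ where the first $k$ rows are independent. In particular, $\phi$ is birational.

\begin{prop}\label{form}
Up to sign, $\phi^*w$ is the standard volume form on $\A^d$. Moreover, $w$ generates $\omega_{D^k}$.
\end{prop}

\begin{proof}
Both claims are trivial for $k=m$, so let $k<m$. Let $A_0$ consist of the first $k$ columns of $A$. The entries of $\phi(A,B)$ indexed by $\cS$ are those of $A$ and of $BA_0$. The Jacobian matrix of $(A,B)\mapsto(A,BA_0)$ is block triangular, and each of the $m-k$ rows of $B$ contributes a factor $\det A_0=\phi^*\Delta$ to its determinant. This proves the first claim.

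It follows that $w$ has no zeros or poles on $V$. Transposition preserves $w$ up to sign, so the same holds on the open set $V'$ where the first $k$ columns are independent. As $D^k$ is normal, it remains to see that the complement of $V\cup V'$ has codimension at least $2$.

The locus $D^{k-1}$ has codimension $2(m-k)+1\ge3$. On the matrices of rank $k$, taking the column space and the row space gives a map onto $\Gr(k,m)\times\Gr(k,m)$ with all fibers isomorphic to $\GL_k$. A matrix lies in $V$ (resp.\ $V'$) exactly when its column space (resp.\ row space) projects isomorphically onto the first $k$ coordinates. The rank $k$ matrices outside $V\cup V'$ thus form the preimage of a product of two proper closed subsets, which has codimension at least $2$.
\end{proof}

\section{Computing minimal log discrepancies}\label{computing}

We first bound the log discrepancy of a divisor in terms of its type.

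\begin{prop}\label{lower}
Let $E$ be a divisor over $D^k$ of type $\lambda$. Then
\[
a_E(D^k)\ge\sum_{r=1}^k(m+k-2r+1)\,\lambda_r.
\]
If the center of $E$ is a closed point of rank $q$, then $q(2m-q)$ may be added to the right side.
\end{prop}

\begin{proof}
Permutations of the rows and columns are automorphisms of $D^k$ preserving ranks and types. We may therefore assume that $\Delta$ has the least order among the $k\times k$ minors, so that $\ord_E(\Delta)=\lambda_1+\dots+\lambda_k$.

Differentiating \eqref{smith} gives the matrix of $1$-forms
\[
\Theta=(\theta_{ij}):=P^{-1}\,dM\,Q^{-1}=(P^{-1}dP)\,\delta+d\delta+\delta\,(dQ\,Q^{-1}).
\]
The matrices $P^{-1}dP$ and $dQ\,Q^{-1}$ have entries in $L$. Together with \eqref{dorder}, this shows that $\theta_{ij}\in\delta_{ii}L+\delta_{jj}L$. In other words,
\[
\theta_{ij}\in t^{\lambda_{\min(i,j)}}L\quad\text{for }(i,j)\in\cS,\qquad \theta_{ij}=0\quad\text{for }(i,j)\notin\cS.
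\]
Since $dM=P\,\Theta\,Q$, every $dx_{ij}$ is an $\OO$-linear combination of the $d$ entries of $\Theta$ indexed by $\cS$. Hence
\[
\Delta^{m-k}w=\bigwedge_{(i,j)\in\cS}dx_{ij}\ \in\ \OO\cdot\bigwedge_{(i,j)\in\cS}\theta_{ij}.
\]
There are $2m-2r+1$ positions with $\min(i,j)=r$, so \eqref{logorder} yields
\[
(m-k)\sum_{r=1}^k\lambda_r+a_E(D^k)\ \ge\ \sum_{r=1}^k(2m-2r+1)\,\lambda_r.
\]
This is the first assertion.

If the center is a closed point $x$ of rank $q$, then $M-x$ has entries in $t\OO$. By \eqref{dorder}, all entries of $dM$, and hence of $\Theta$, lie in $tL$. But $\lambda_1=\dots=\lambda_q=0$, so each of the $q(2m-q)$ forms $\theta_{ij}$ with $\min(i,j)\le q$ contributes a factor of $t$ that was not counted above.
\end{proof}

We now bring in $Y$. By \eqref{minors}, subtracting $\sum\alpha_i\ord_E(D^{k-i})$ from the bound above gives the linear function
\[
\ell(\lambda)=\sum_{r=1}^k(m+k-2r+1)\,\lambda_r-\sum_{i=1}^k\alpha_i(\lambda_1+\dots+\lambda_{k-i+1}).
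\]
At $\lambda=e_j$ the first sum is $\sum_{s=1}^j(m-k+2s-1)=j(m-k+j)$, and the second is $\sum_{i=1}^j(j-i+1)\alpha_i$. Thus $\ell(e_j)=b_j$. In the notation of \eqref{cone}, Proposition~\ref{lower} becomes
\begin{align}
a_E(D^k,Y)&\ge\sum_{l=1}^kn_lb_l&&\text{for every $E$},\label{general}\\
a_E(D^k,Y)&\ge q(2m-q)+\sum_{l=1}^kn_lb_l&&\text{if $E$ is centered at a closed point of rank $q$}.\label{point}
\end{align}
Next we find divisors for which equality holds. Write $1_q$ for the $q\times q$ identity matrix. By the group action, we may take $x_q=\diag(1_q,0)$ from now on.

\begin{prop}\label{sharp}
\leavevmode
\begin{enumerate}
\item For $1\le j\le k$ there is a divisor $E_j$ with center $D^{k-j}$ and $a_{E_j}(D^k,Y)=b_j$.
\item For $0\le q\le k$ there is a divisor $F_q$ with center $x_q$ and $a_{F_q}(D^k,Y)=q(2m-q)+b_{k-q}$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat both parts together, with $j+q=k$. In the chart $\phi$, write
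\[
A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}
\]
with $A_{11}$ of size $q\times q$, and let $U\subset\A^d$ be the open set where $A_{11}$ is invertible (all of $\A^d$ if $q=0$). As coordinates on $U$, we may replace the entries of $A_{22}$ by those of the $(k-q)\times(m-q)$ matrix $C=A_{22}-A_{21}A_{11}^{-1}A_{12}$. Invertible row and column operations over $K[U]$ reduce $\phi(A,B)$ to $\diag(1_q,C)$ followed by $m-k$ zero rows. So $I_r$ pulls back to the unit ideal for $r\le q$, and to the ideal of minors of $C$ of size $r-q$ for $q<r\le k$.

Suppose that a nonempty $Z\subset U$ is defined by setting $c\ge1$ of these coordinates equal to constants, and that the equations include $C=0$. Let $E$ be the exceptional divisor of the blow-up of $Z$ (so $E=Z$ if $c=1$). The volume form vanishes to order $c-1$ along $E$, so $a_E(D^k)=c$ by Proposition~\ref{form}. A minor of $C$ of size $s$ is a nonzero homogeneous polynomial of degree $s$ in coordinates vanishing on $Z$, and so has order exactly $s$ along $E$. By \eqref{minors}, $E$ has type $e_j$, and therefore
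\[
a_E(D^k,Y)=c-\sum_{i=1}^j(j-i+1)\,\alpha_i.
\]

For (1), take $Z=\{C=0\}$, so that $c=(k-q)(m-q)=j(m-k+j)$. The image $\phi(Z)$ consists of all matrices of rank $q$ with invertible upper left $q\times q$ block, and this set is dense in $D^q=D^{k-j}$.

For (2), take $Z=\phi^{-1}(x_q)$. It is defined by $A_{11}=1_q$ and the vanishing of $A_{12}$, $A_{21}$, $C$ and the first $q$ columns of $B$. Thus
\begin{equation}\label{count}
c=km+q(m-k)=q(2m-q)+j(m-k+j),
\end{equation}
as required.
\end{proof}

By \eqref{count}, the value in part (2) of Theorem~\ref{main} equals $q(2m-q)+b_{k-q}$. That theorem is therefore contained in the following statement.

\begin{thm}\label{mlds}
For $0\le q\le k$ and $1\le j\le k$,
\begin{align*}
\mld(x_q;D^k,Y)&=\begin{cases}q(2m-q)+b_{k-q}&\text{if }b_1,\dots,b_{k-q}\ge0,\\-\infty&\text{otherwise,}\end{cases}\\
\mld(D^{k-j};D^k,Y)&=\begin{cases}\min(b_j,\dots,b_k)&\text{if }b_1,\dots,b_k\ge0,\\-\infty&\text{otherwise.}\end{cases}
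\end{align*}
\end{thm}

We record its consequences first.

\begin{proof}[Proof of Corollary~\ref{lsc}]
Put $\mu_q=\mld(x_q;D^k,Y)$. Rank is lower-semicontinuous, so it suffices to show that $\mu_{q-1}\le\mu_q$ for $1\le q\le k$. This is clear if $\mu_{q-1}=-\infty$. Otherwise $b_1,\dots,b_{k-q+1}\ge0$, so both numbers are finite and
\[
\mu_q-\mu_{q-1}=m-k+\alpha_1+\dots+\alpha_{k-q+1}\ge0.\qedhere
\]
\end{proof}

\begin{cor}
Theorem~\ref{plain} holds, and $D^k$ has terminal singularities.
\end{cor}

\begin{proof}
For $Y=0$ the numbers $b_j=j(m-k+j)$ increase with $j$, starting from $b_0=0$, and Theorem~\ref{plain} follows. If $k=m$, then $D^k$ is smooth. If $k<m$, it is smooth away from $D^{k-1}$, and $\mld(D^{k-1};D^k)=m-k+1>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mlds}]
Suppose that $b_l<0$ for some $l\le k-q$. The center $D^{k-l}$ of $E_l$ contains $x_q$, so $\mld(x_q;D^k,Y)=-\infty$ by Lemma~\ref{negative}. Since $x_0\in D^{k-j}$, the case $q=0$ also shows that $\mld(D^{k-j};D^k,Y)=-\infty$ as soon as any of $b_1,\dots,b_k$ is negative.

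Suppose next that $b_1,\dots,b_{k-q}\ge0$, and let $E$ have center $x_q$. Its type has exactly $q$ zero entries. Hence $n_l=0$ for $l>k-q$, and $n_{k-q}\ge1$ if $q<k$. Recalling that $b_0=0$, we get from \eqref{point}
\[
a_E(D^k,Y)\ge q(2m-q)+b_{k-q},
\]
and $F_q$ attains this value.

Finally, suppose that $b_1,\dots,b_k\ge0$, and let $E$ have center contained in $D^{k-j}$. Its type has at most $k-j$ zero entries, so $n_j+\dots+n_k=\lambda_{k-j+1}\ge1$. By \eqref{general},
\[
a_E(D^k,Y)\ge\min(b_j,\dots,b_k).
\]
The divisors $E_j,\dots,E_k$ all have center contained in $D^{k-j}$, and one of them attains this value.
\end{proof}

\end{document}
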